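\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Closed $m$-quasi Einstein manifolds with degenerate Ricci tensor]{Closed $m$-quasi Einstein manifolds with degenerate Ricci tensor: the sharp range of $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nontrivial closed three dimensional $m$-quasi Einstein manifold with degenerate Ricci tensor exists if and only if $m\le 8$. More generally, a nontrivial closed locally conformally flat $m$-quasi Einstein manifold of dimension $n\ge3$ exists if and only if $n+m\le 9$ or $(n,m)=(3,7),(3,8)$. The last case gives a new Einstein metric on $\mathbb S^3\times \mathbb S^8$. The proofs compare a Riccati equation with explicit barriers and do not use a computer.
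\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge 2$ be an integer. A Riemannian manifold $(M,g)$ with a smooth function $f$ is called $m$-quasi Einstein ($m$-QE for short) if
\begin{equation}\label{qe}
Rc+\nabla df-\frac1m\, df\otimes df=\lambda g
\end{equation}
for a constant $\lambda$. Such spaces are the bases of Einstein warped products with $m$-dimensional fiber. The space is {\em trivial} if $f$ is constant. By {\em closed} we mean compact, connected and without boundary.

Kim and Shin \cite{KS} showed that a three dimensional $m$-QE manifold with two distinct Ricci eigenvalues either belongs locally to one of two explicit families or is locally conformally flat. They determined the complete members of the two families, none of which is compact, and left the conformally flat case open. Shin \cite{Sh} extended the method to other equations, and Cao, Li and Siene \cite{CLS} treated harmonic Weyl curvature in higher dimensions.

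A locally conformally flat $m$-QE manifold is locally a warped product over an interval \cite{CMMR}; see also \cite{HPW}. The difficulty is to decide when the resulting differential equations have a solution which closes up. Let $n=\dim M\ge 3$. B\"ohm's Einstein metrics on $\mathbb S^n\times\mathbb S^m$ \cite{Bo1} give nontrivial closed examples when $n+m\le 9$. An example with $(n,m)=(3,7)$ was observed numerically by Nienhaus and Wink \cite{NW}, and its existence was proved by Huang \cite{Hu} and by Wang \cite{Wa}. The numerical experiments reported in \cite{Wa} suggested that there are no others. To our knowledge, non-existence had not been proved for any pair with $n\ge 3$.

In this paper we settle the existence question for all pairs. In dimension three the answer is as follows.

\begin{thm}\label{main1}
Let $(M,g,f)$ be a closed three dimensional $m$-QE manifold whose Ricci tensor has at most two distinct eigenvalues at each point of some nonempty open set. If $m\ge 9$, then $f$ is constant and $g$ has constant curvature.

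The bound is sharp: for each $2\le m\le 8$ there is a nontrivial $m$-QE structure on $\mathbb S^3$ with at most two distinct Ricci eigenvalues at every point.
\end{thm}

\begin{thm}\label{main2}
Let $n\ge3$ and $m\ge 2$. A nontrivial closed locally conformally flat $m$-QE manifold of dimension $n$ exists if and only if
\begin{equation}\label{range}
n+m\le 9\qquad\text{or}\qquad (n,m)\in\{(3,7),\,(3,8)\}.
\end{equation}
\end{thm}

For the associated Einstein manifolds we obtain the following.

\begin{cor}\label{main3}
Let $n\ge 3$ and $m\ge2$. Then $\mathbb S^n\times\mathbb S^m$ has a non-product Einstein metric invariant under the standard action of $SO(n)\times SO(m+1)$ if and only if \eqref{range} holds.
\end{cor}

The new assertions are all the non-existence statements and the existence for $(3,8)$. The latter is an exception to the numerical prediction of \cite{Wa}. We do not count the solutions in the range \eqref{range}, and we do not treat noncompact manifolds or manifolds with boundary. Whether Theorem \ref{main1} holds with no assumption on the Ricci eigenvalues remains open.

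The proofs reduce to metrics $dt^2+\varphi(t)^2g_{\mathbb S^{n-1}}$ with $w=e^{-f/m}$ a function of $t$. Following B\"ohm \cite{Bo1}, we count the critical points of $\varphi/w$. We first show that a closed solution with only one critical point is trivial. We then show that outside \eqref{range} a second critical point can occur only after the orbit of maximal weighted volume, which rules out all other closed solutions. For existence we use B\"ohm's reflection and convergence arguments and a rotation angle as in \cite{NW,Hu}. In \cite{Hu} the extra rotation for $m=7$ comes from the limiting Ricci flat metric. For $m=8$ that metric is borderline, and the extra rotation comes from the sign of $\lambda$.

Section 2 reduces the problem to ordinary differential equations, and Section 3 treats one critical point. Section 4 sets up the comparison arguments, which are applied to $n=3$ in Section 5 and to $n\ge4$ in Section 6. In Section 7 we construct the examples, and in Section 8 we prove the statements above.

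\section{Closed $m$-QE manifolds with degenerate Ricci tensor}

With $w=e^{-f/m}$, equation \eqref{qe} becomes
\begin{equation}\label{weq}
\nabla dw=\frac wm(Rc-\lambda g).
\end{equation}
We use the following known facts. The function $\mu=w\Delta w+(m-1)|\nabla w|^2+\lambda w^2$ is constant, and a nontrivial closed $m$-QE manifold has $\lambda>0$ \cite{KK}. Its universal cover is then closed \cite{Qi}. Both $g$ and $w$ are real analytic \cite{HPW}.

We also use the local classification \cite[Theorem 1.1]{KS}. It says that if $n=3$, $w$ is non-constant, and the Ricci eigenvalues satisfy $\lambda_1\ne\lambda_2=\lambda_3$, then near each point of an open dense set one of the following holds. Here $q=q(x_3)$, $\sigma=\sigma(x_1)$, $\tau=\tau(x_1)$, and $c_0\neq0$, $c_1$ are constants.
\begin{enumerate}
\item $g=dx_1^2+\sigma^2\{(q')^2dx_2^2+dx_3^2\}$ and $w=\sigma q$, where
\[
(q')^2+c_1q^2+\tfrac{2c_0}{m-1}q^{1-m}=\tfrac{\mu}{m-1},\qquad (\sigma')^2+\tfrac{\lambda}{m+2}\sigma^2=c_1 .
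\]
\item $g=q^2dx_1^2+(q')^2dx_2^2+dx_3^2$ and $w=\tau q$, where
\[
(q')^2+\tfrac{\lambda}{m+2}q^2+\tfrac{2c_0}{m}q^{-m}=c_1 .
\]
\item $g$ is locally conformally flat.
\end{enumerate}

The next lemma is essentially contained in \cite[Theorem 1.2]{KS}. We give a short proof from the local statement.

\begin{lemma}\label{lcf}
A nontrivial closed three dimensional $m$-QE manifold with at most two distinct Ricci eigenvalues on a nonempty open set is locally conformally flat.
\end{lemma}

\begin{proof}
We may assume that $M$ is simply connected. Suppose $g$ is not locally conformally flat. By analyticity the discriminant of $Rc$ vanishes on $M$, and the Cotton tensor is nonzero on an open dense set. So (1) or (2) holds near each point of an open dense set. In case (1), $\sigma$ is non-constant, since otherwise \eqref{weq} gives $\lambda=0$. The $\lambda_1$-eigenspace is spanned by $\partial/\partial x_1$, and
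\[
\lambda_2-\lambda_1=mc_0\,q^{-m-1}\sigma^{-2}\ \text{ in (1)},\qquad
\lambda_2-\lambda_1=(m+2)c_0\,q^{-m-2}\ \text{ in (2)}.
\]
Let $S$ be the squared norm of the traceless Ricci tensor. The two factors of $w$ have orthogonal gradients, so $|\nabla S|\le 2(m+2)|\nabla \ln w|\,S$. By continuity this holds on $M$. Hence $S$ vanishes nowhere.

Thus there is a global analytic unit $1$-form $\omega$ spanning the $\lambda_1$-eigenspace. Either $\omega$ or $S^{1/(2m+4)}\omega$ is a constant multiple of $dx_1$ on some open set. That form is closed on $M$ by analyticity, hence exact. It must therefore vanish somewhere, a contradiction.
\end{proof}

\begin{lemma}\label{rot}
The universal cover of a nontrivial closed locally conformally flat $m$-QE manifold of dimension $n\ge3$ is $\mathbb S^n$, with
\begin{equation}\label{rs}
g=dt^2+\varphi(t)^2g_{\mathbb S^{n-1}},\qquad w=w(t),\qquad 0\le t\le T .
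\end{equation}
\end{lemma}

\begin{proof}
Assume $M$ simply connected. By \cite{CMMR}, near a regular point of $w$ the metric is a warped product over an interval, whose fibers are the level sets of $w$ and have constant curvature. The $n(n-1)/2$ local Killing fields of the fiber extend to $M$ \cite{No}, and they annihilate $w$ by analyticity. So the identity component of the compact group of isometries preserving $w$ acts with cohomogeneity one, and these fields span its Lie algebra. Being compact, this algebra is $\mathfrak{so}(n)$, with principal isotropy algebra $\mathfrak{so}(n-1)$.

As $M$ is closed and simply connected, the orbit space is an interval with two singular orbits. These orbits are points, because $\mathfrak{so}(n-1)$ is a maximal subalgebra. This gives \eqref{rs}.
\end{proof}

From now on $(g,w)$ has the form \eqref{rs}. We put
\[
a=n-1,\qquad d=a+m,\qquad c=m-a,\qquad p=am,
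\]
and scale $g$ so that $\lambda=d$. Define
\[
x=\frac{\varphi'}{\varphi},\quad y=\frac{w'}{w},\quad h=\frac{ax+my}{d},\quad \delta=\frac{x-y}{d},\quad P=1+xy,
\]
and define $\kappa$ by $-\varphi''/\varphi=1+m\kappa$. Thus $x=h+m\delta$ and $y=h-a\delta$. The radial component of \eqref{weq} gives
\begin{equation}\label{xy}
x'=-1-x^2-m\kappa,\qquad y'=-1-y^2+a\kappa .
\end{equation}
The tangential component and the definition of $\mu$ give
\begin{equation}\label{AB}
A:=\frac{a-1}{\varphi^2}=x'+dhx+d,\qquad B:=\frac{\mu}{w^2}=y'+dhy+d .
\end{equation}
Using \eqref{xy} and $A'=-2xA$ we get
\begin{align}
h'&=-1-h^2-p\delta^2, & \delta'&=-(2h+c\delta)\delta-\kappa, \label{hd}\\
\kappa'&=-dh\kappa+dP\delta, & P'&=-(x+y)P+(ax-my)\kappa. \label{kP}
\end{align}
Here and below $d$ always denotes the number $a+m$. Note that $P=1+h^2+ch\delta-p\delta^2$.

The functions $\kappa$ and $P$ are smooth on $[0,T]$. As $t\to0$ we have
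\begin{equation}\label{init}
x=t^{-1}+O(t),\qquad y=(a\kappa(0)-1)t+O(t^3).
\end{equation}
The reversal $t\mapsto T-t$ changes the signs of $x,y,h,\delta$ and preserves $\kappa,P$.

The zeros of $\delta$ are the critical points of $\varphi/w$. The pair $(\delta,\kappa)$ solves a homogeneous linear system, so $\delta'=-\kappa\ne0$ at each zero. Since $\delta\to+\infty$ at $0$ and $\delta\to-\infty$ at $T$, there is an odd number of zeros $t_1<t_2<\cdots$. We have $\kappa(t_1)>0$, and $\kappa(t_2)<0$ if $t_2$ exists.

\section{When $\delta$ has only one zero}

Differentiating \eqref{kP} and eliminating $dP\delta=\kappa'+dh\kappa$, we find
\begin{equation}\label{k2}
\kappa''+\{(a+2)x+(m+2)y\}\kappa'+4d\,xy\,\kappa=0 .
\end{equation}

\begin{lemma}\label{sign}
We have $\kappa>0$ and $P>0$ on $(0,t_1]$. If $w$ is non-constant, then $y$ has no zero in $(0,t_1]$. If $y>0$ there, then $\kappa$ is strictly decreasing there.
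\end{lemma}

\begin{proof}
Both $\kappa$ and $P$ are positive at $t_1$. Since \eqref{kP} is linear in $(\kappa,P)$, they have no common zero. At a zero of $\kappa P$ in $(0,t_1)$,
\[
(\kappa P)'=d\,\delta P^2+(ax-my)\kappa^2>0,
\]
because $P=0$ and $x>y$ force $x>0>y$. So if there is such a zero, then $\kappa P<0$ on an interval $(0,t_0)$. But $(\varphi^aw^m\kappa)'=d\,\varphi^aw^mP\delta$, so $(\varphi^aw^m\kappa)^2$ would strictly decrease from its initial value $0$. This proves the first claim.

Suppose $w$ is non-constant and $y$ vanishes in $(0,t_1]$. By analyticity there is a first such zero $t_0$. Then $x(t_0)=d\,\delta(t_0)\ge0$, and $x$ is strictly decreasing on $(0,t_0)$ by \eqref{xy}. So $x>0$ on $(0,t_0)$. By \eqref{k2},
\begin{equation}\label{kint}
(\varphi^{a+2}w^{m+2}\kappa')(t)=-4d\int_0^t\varphi^{a+2}w^{m+2}xy\kappa .
\end{equation}
Hence $\kappa'(t_0)<0$ if $y>0$ on $(0,t_0)$. On the other hand, \eqref{xy} and \eqref{kP} give $\kappa'(t_0)=-x(t_0)y'(t_0)$, which is then nonnegative. This is a contradiction, and the case $y<0$ is the same with signs reversed. The last claim follows from \eqref{kint}, since $x\ge y$ on $(0,t_1]$.
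\end{proof}

\begin{prop}\label{one}
If $\delta$ has only one zero in $(0,T)$, then $w$ is constant.
\end{prop}

\begin{proof}
Suppose not. Applying Lemma \ref{sign} from both poles shows that $yP$ has no zero in $(0,T)$. Put $v=\varphi^{a+1}w^{(a-1)m/a}$. From \eqref{kP},
\[
\{v(a\kappa-P)\}'=-\frac{(a-1)d}{a}\,v\,yP .
\]
Since $v(0)=v(T)=0$ and $a\ge2$, integration gives a contradiction.
\end{proof}

\section{When $\delta$ has a second zero}

In Sections 4--6 we prove the following.

\begin{prop}\label{two}
Suppose that \eqref{range} fails. If $\delta$ has a second zero $t_2$, then $h(t_2)<0$.
\end{prop}

Throughout these sections we assume that $h(t_2)\ge0$ and seek a contradiction. As $h$ is strictly decreasing, $y(t_1)=h(t_1)>0$. So $y>0$ on $(0,t_1]$ by Lemma \ref{sign}. We shall bound $h(t_1)$ from above, and then show that $h$ reaches $0$ before $\delta$ can vanish again.

Away from the zeros of $\delta$, the quotient $r=\kappa/\delta$ satisfies
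\begin{equation}\label{ric}
r'=Q(h,r)+c\delta(r+dh)-dp\,\delta^2,
\end{equation}
where $Q(h,r)=r^2-(d-2)hr+d(1+h^2)$. We write $U=h^2$.

\subsection{Before the first zero}
For a constant $k$ put $R=r-ky$. From \eqref{xy} and \eqref{ric},
\begin{equation}\label{Rgen}
\begin{split}
R'={}&R^2-\{(d-2-2k)y+(d(a-1)+ak)\delta\}R+d+k\\
&+\{k^2-(d-3)k+d\}y^2+\{d^2-d(a-1)k-ak^2\}y\delta .
\end{split}
\end{equation}
On $(0,t_1)$ set
\[
N=hR,\qquad \eta=y/h,\qquad \xi=1-\eta=a\delta/h .
\]
Then $0<\eta,\xi<1$, and $N\to+\infty$ as $t\to t_1$. By \eqref{init},
\begin{equation}\label{N0}
N(0+)=1-\Big(\frac{ak}{d}-1\Big)y'(0),\qquad y'(0)\ge0 .
\end{equation}

We use barriers $\bar N=b_0+K$, where $K=b/(U-u)$ and $b_0,b,u$ are positive constants. At a time when $U>u$ and $N=\bar N$, the quantity $\mathcal C=(N-\bar N)'/h$ equals
\begin{equation}\label{C}
\mathcal C=R'-\Big(\frac{\bar N}{U}+\frac{2K}{U-u}\Big)\Big(1+U+\frac ma\,\xi^2U\Big).
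\end{equation}
Suppose that $N\le\bar N$ for small $t$, and that $\mathcal C<0$ at all such times. Then $N\le \bar N$ as long as $U>u$, and therefore $h(t_1)^2\le u$. We shall use the identity
\begin{equation}\label{res}
\frac{2(1+U)}{U-u}-\frac KU=\frac{2(1+u+U)}{U}\qquad\text{when } b=2u(1+u).
\end{equation}

\subsection{Between the first two zeros}
A dot denotes differentiation in $h$. For a function $\psi(h)$ put
\[
r_\psi=(1+U)\frac{\dot\psi}{\psi},\qquad
\Lambda_\psi=\frac{(1+U)\ddot\psi-(d-4)h\dot\psi+d\,\psi}{\psi}.
\]
Then
\begin{equation}\label{lin}
Q(h,r_\psi)+(1+U)\dot r_\psi=(1+U)\Lambda_\psi .
\end{equation}

\begin{lemma}\label{cmp}
Let $\psi$ be smooth on $[0,h_*]$ and negative on $(0,h_*)$, with simple zeros at both ends. Suppose $h(t_1)\le h_*$. Then
\begin{equation}\label{D}
\mathcal D:=(1+U)\Lambda_\psi+\tfrac43c(d-1)h\delta-\big\{\tfrac49c^2+p(d-\dot r_\psi)\big\}\delta^2
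\end{equation}
cannot be negative on all of $(t_1,t_2)$. In particular, if $c\ge0$, one cannot have both $\Lambda_\psi\le0$ and $\dot r_\psi<d$ on $(0,h_*)$.
\end{lemma}

\begin{proof}
The shift $\rho=r+c\delta/3$ removes the term $c\delta r$ from \eqref{ric}. Indeed,
\[
\rho'=Q(h,\rho)+\tfrac43c(d-1)h\delta-\big(\tfrac49c^2+dp\big)\delta^2 .
\]
Hence $(\rho-r_\psi)'=\{\rho+r_\psi-(d-2)h\}(\rho-r_\psi)+\mathcal D$. The function
\[
G=\delta\psi(\rho-r_\psi)=\psi\,(\kappa+c\delta^2/3)-(1+U)\dot\psi\,\delta
\]
is smooth on $[t_1,t_2]$, and in the interior
\[
G'=-\big(dh+\tfrac23c\delta+p\delta^2\dot\psi/\psi\big)G+\delta\psi\,\mathcal D .
\]
The coefficient of $G$ is bounded, since $\psi(h(t))$ can vanish only at $t_1$ or $t_2$, to first order, and $\delta$ vanishes there. Also $\delta\psi>0$ in the interior, and $G(t_1)=\psi\kappa\le0$. If $\mathcal D<0$ throughout, then $G(t_2)<0$. But $G(t_2)=\psi\kappa\ge0$. The last statement follows because $h>0>\delta$ on $(t_1,t_2)$.
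\end{proof}

\section{When $n=3$ and $m\ge9$}

Here $a=2$, $d=m+2\ge11$ and $c>0$. We take $k=d/2$. Then \eqref{Rgen} becomes
\begin{equation}\label{R3}
R'=R^2+2(y-d\,\delta)R+3k-k(k-5)y^2 .
\end{equation}
For $\bar N=1+K$, formula \eqref{C} gives
\begin{equation}\label{C3}
\begin{split}
\mathcal C={}&4k\eta-\{k-1+k(k-5)U\}\eta^2\\
&-K\Big\{J+2(k+1)\xi+(k-1)\Big(3+\frac{2u}{U-u}\Big)\xi^2\Big\},
\end{split}
\end{equation}
where
\[
J=\frac{2(1+U)}{U-u}-1-\frac{1+K}{U}.
\]

By \eqref{N0}, $E=N-\bar N$ tends to $0$ as $t\to0$, so the initial inequality needs an argument. With $\mathcal C$ given by \eqref{C3}, whenever $U>u$ we have
\[
\frac{E'}h=\mathcal C+\Big\{\frac{N+\bar N-1}{U}+1-2(k+1)\xi-(k-1)\xi^2\Big\}E .
\]
The expression in braces tends to $-3k$ as $t\to0$. So if \eqref{C3} is negative for large $U$, then for small $t$ the function $E$ decreases wherever it is positive. Hence $E\le0$ for small $t$. It therefore suffices to check the sign of \eqref{C3}.

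\begin{lemma}\label{m10}
Proposition \ref{two} holds for $n=3$ and $m\ge10$.
\end{lemma}

\begin{proof}
Let $s=1/(d-6)\in(0,\frac16]$. Take $u=5.4s$ and $b=2u(1+u)$, and put $z=U/u>1$. Then $K=2(1+u)/(z-1)$, and $J=1+(1+2u)/U$ by \eqref{res}. We have
\[
k=\frac{1+6s}{2s}\ge6,\qquad (k-5)u=2.7(1-4s),\qquad \frac{1+u}{1+6s}\ge0.95 .
\]
Multiplying \eqref{C3} by $(z-1)/k$, we see that $\mathcal C<0$ follows from
\begin{equation}\label{aff}
(z-1)\eta\big(4-\tfrac56\eta-\alpha z\eta\big)<3.8s+\frac{\gamma}{z}+4\xi+5\xi^2,
\end{equation}
where $\alpha=2.7(1-4s)$ and $\gamma=0.7+7.6s$. For fixed $z$ and $\eta$, both sides are affine in $s$. So it is enough to treat $s=0$ and $s=\frac16$.

Put $X=(z-1)\eta$. Since $1/z\ge 0.8-0.16z$ and $0<\eta<1$, we have
\[
1/z\ge\eta(0.8-0.16z)=0.64\eta-0.16X .
\]
The left side of \eqref{aff} is $X\{4-(\frac56+\alpha)\eta-\alpha X\}$. Maximizing over $X$ reduces \eqref{aff} to
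\[
\frac{\{4-(\frac56+\alpha)\eta+0.16\gamma\}^2}{4\alpha}<3.8s+0.64\gamma\eta+4\xi+5\xi^2 .
\]
For $s=0$ and $s=\frac16$, respectively, this follows from
\[
\frac{(0.6+3.6\xi)^2}{10.8}<0.44+3.5\xi+5\xi^2,\qquad
\frac{(2.6+1.8\xi)^2}{3.6}<1.89+2.7\xi+5\xi^2 .
\]
Both hold coefficient by coefficient. Thus $h(t_1)^2\le u$.

Now let $\nu=\sqrt{3d/2-1}>4$ and
\[
\psi=-(1+U)^{(d-2)/4}\sin(\nu\arctan h),\qquad h_*=\tan(\pi/\nu).
\]
The function $\cot^2\theta-\theta^{-2}$ is increasing on $(0,\pi/4]$. So for $d\ge12$,
\[
h_*^{-2}\le 1+\frac{3d/2-17}{\pi^2}<\frac{d-6}{5.4}=u^{-1}.
\]
Hence $h(t_1)<h_*$. We have $r_\psi=\frac{d-2}2h+\nu\cot(\nu\arctan h)$, so $\dot r_\psi<d$. By \eqref{lin},
\[
(1+U)\Lambda_\psi=-\tfrac14(d^2-10d+8)U\le0 .
\]
This contradicts Lemma \ref{cmp}.
\end{proof}

The case $m=9$ requires finer barriers.

\begin{lemma}\label{m9}
Proposition \ref{two} holds for $n=3$ and $m=9$.
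\end{lemma}

\begin{proof}
Here $d=11$ and $k=11/2$.

{\em Step 1.} For $U\ge24/5$ we use $\bar N=1+2/W$, where $W=U-3\ge 9/5$. Then $J\ge1+7/W$, and \eqref{C3} gives
\[
\begin{split}
-4W^2\mathcal C\ge{}&(11W^3+51W^2+108W+216)\eta^2\\
&-2(44W^2+160W+216)\eta+220W+272 .
\end{split}
\]
The discriminant of this quadratic in $\eta$, multiplied by $-\frac14$, is
\[
484(W^2-6)^2+W(132W^2-1168W+7776)-5328 .
\]
This is positive, since $132W^2-1168W+7776>5000$. So $\mathcal C<0$. It follows that $U$ reaches $24/5$ before $t_1$, and that $N\le19/9$ at that time.

{\em Step 2.} From now on let $u=(5-\sqrt7)/2$, which is a root of $2u^2-10u+9=0$. Put $V=U-u$ and
\[
\psi=hV\exp\Big(\frac V6-\frac{V^2}{216}\Big).
\]
With $\omega=\frac16-\frac V{108}$ we compute
\[
\Lambda_\psi=4+(6-8U)\Big(\frac1V+\omega\Big)+4U(1+U)\Big(\frac{2\omega}V-\frac1{108}+\omega^2\Big).
\]
Since $6-8U+\frac43U(1+U)=\frac43V(V-\sqrt7)$, this simplifies to
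\[
108\,\Lambda_\psi=36(5-2\sqrt7)+V^2\Big\{\frac43(\sqrt7-V)+\frac{U(1+U)}{27}\Big\}.
\]
The first term is less than $-10$. For $0\le U\le 24/5$ we have $V>-1.18$, and the second term is at most $V^2(4.56-\frac43V)<9$. So $\Lambda_\psi<0$ in this range.

{\em Step 3.} Let $h_0=\sqrt{24/5}$, and put $\Phi=r_\psi-\frac{11}2h$ on $(\sqrt u,h_0]$. Then
\[
h\Phi=(1+U)\{1+2U(V^{-1}+\omega)\}-\tfrac{11}2U .
\]
At $h_0$ we have $V<3.623$ and $V^{-1}+\omega>0.409$. Hence $h_0\Phi(h_0)>2.17$, which exceeds both $19/9$ and $11h_0^2/26$. By \eqref{lin},
\[
\Phi^2+2h\Phi+\tfrac{33}2-\tfrac{11}4U+(1+U)\dot\Phi=(1+U)\Lambda_\psi<0 .
\]
Since $U<6$, we get $\dot\Phi<0$ wherever $\Phi\ge0$. It follows that $\dot\Phi<0$ and $\Phi>11h/26$ on all of $(\sqrt u,h_0]$.

By Step 1, $R<\Phi$ when $h=h_0$. At any later time before $t_1$ with $h>\sqrt u$ and $R=\Phi$, equation \eqref{R3} gives
\[
(R-\Phi)'=(1+U)\Lambda_\psi+(11h-26\Phi)\delta-(11-18\dot\Phi)\delta^2<0 .
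\]
So $R\le\Phi$ as long as $h>\sqrt u$, and $h(t_1)\le\sqrt u$.

{\em Step 4.} On $(0,\sqrt u)$ we have $\Lambda_\psi<0$, and by \eqref{lin},
\[
\dot r_\psi<-\frac{Q(h,r_\psi)}{1+U}\le\frac{81}4-11<d .
\]
This contradicts Lemma \ref{cmp} with $h_*=\sqrt u$.
\end{proof}

\section{When $n\ge4$ and $n+m\ge10$}

Here $a\ge3$ and $d\ge9$. We take $k=d/3$, so that $N(0+)\le1$ by \eqref{N0}. For $u>0$ and $0\le\beta\le1$ we use
\[
\bar N=\beta+2+2u+K,\qquad K=\frac{2u(1+u)}{U-u}.
\]
Thus $\bar N>2$, and $N<\bar N$ for small $t$. From \eqref{res} and $K/U=K/u-2(1+u)/U$ we get
\begin{equation}\label{id4}
\frac{\bar N(\bar N-1)}{U}-\frac{2K(1+U)}{U-u}=\frac{\beta(\beta-1)}{U}+\frac{2\beta+1}{u}K .
\end{equation}
In Lemma \ref{cmp} we use $\psi=h(U-u)$ and $h_*=\sqrt u$, for which
\begin{equation}\label{psi4}
\begin{split}
\Lambda_\psi&=18-2d+\frac{6-2(d-7)u}{U-u},\\
\dot r_\psi&=3-\frac1U-\frac{2(1+u)(U+u)}{(U-u)^2}<3 .
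\end{split}
\end{equation}

\begin{lemma}\label{first4}
We have $h(t_1)^2\le 3/(d-7)$.
\end{lemma}

\begin{proof}
Since $a\ge3$, equation \eqref{Rgen} shows that on $(0,t_1)$, wherever $R\ge0$,
\[
R'\le R^2-\Big\{\Big(\frac d3-2\Big)\eta+d\,\xi\Big\}hR+\frac{4d}3-\frac{2d(d-9)}9\,U\eta^2 .
\]
Take $u=3/(d-7)$ and $\beta=2/(d-7)$, so that $(2\beta+1)/u=d/3-1$. Put $z=U/u>1$. Then \eqref{C} and \eqref{id4} give
\[
\mathcal C\le\frac{2(d-9)}{3(d-7)}\Big(d+1-\frac1z-dz\eta^2\Big)-\Big(\frac{2d}3+2\Big)\xi\bar N .
\]
We have $1/z+z\eta^2\ge2\eta$ and $(d-1)z\eta^2\ge(d-1)(1-2\xi)$. So $d+1-1/z-dz\eta^2\le 2d\,\xi$. As $\bar N>2$, we get $\mathcal C\le-4\xi<0$.
\end{proof}

\begin{lemma}\label{n4}
Proposition \ref{two} holds for $n\ge4$.
\end{lemma}

\begin{proof}
If $c\ge0$, take $u=3/(d-7)$. Then $\Lambda_\psi=18-2d\le0$, and Lemmas \ref{cmp} and \ref{first4} give a contradiction.

So let $c<0$. Since $m\ge2$, we have
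\[
\frac{c^2}{p}\le\frac{(d-4)^2}{2(d-2)}\le\frac{d-5}2 .
\]
Maximizing \eqref{D} over $\delta$ therefore gives
\begin{equation}\label{Dmax}
\mathcal D\le(1+U)\Lambda_\psi+\frac{2(d-5)(d-1)^2\,U}{9(d-\dot r_\psi)} .
\end{equation}

{\em The case $d\ge10$.} Again take $u=3/(d-7)$. We use \eqref{psi4} and the inequality $1+z\ge8z(1-z)^2$ on $[0,1]$. For $0<U<u$ they give
\[
\frac{(1+U)(d-\dot r_\psi)}U\ge\frac{1+u}u\Big(d-3+\frac{16}u\Big)=\frac{(d-4)(19d-121)}9 .
\]
By \eqref{Dmax}, $\mathcal D<0$ provided that
\[
(d-9)(d-4)(19d-121)-(d-5)(d-1)^2>0 .
\]
With $d=10+s$, the left side is $9+426s+179s^2+18s^3$. This contradicts Lemma \ref{cmp}.

{\em The case $d=9$.} Now $a\in\{5,6,7\}$ and $c=9-2a$. We first sharpen Lemma \ref{first4}. Put $\kappa_1=\kappa(t_1)$. By Lemma \ref{sign}, $\kappa>\kappa_1$ on $(0,t_1)$. Since $\kappa=\delta(R+3y)$, wherever $R\ge0$ in this interval \eqref{Rgen} gives
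\[
\begin{split}
R'&=R^2-hR+12-\delta\{(11a-9)R+36(a-3)y\}\\
&<R^2-hR+12-12(a-3)\kappa_1 .
\end{split}
\]
Take
\[
u=\max\{\tfrac12,\ \tfrac32-2(a-3)\kappa_1\},\qquad \beta=u-\tfrac12 .
\]
Then \eqref{C} and \eqref{id4} give $\mathcal C<9-6u-12(a-3)\kappa_1\le0$. So $h(t_1)^2\le u$.

If $u=\frac12$, then $\Lambda_\psi\le-8$ on $(0,\sqrt u)$. The last term of \eqref{Dmax} is at most $128/27$, so $\mathcal D<0$.

If $u>\frac12$, we claim that on $(t_1,t_2)$,
\begin{equation}\label{amp}
|\delta|\le\kappa_1(\sqrt u-h).
\end{equation}
On this interval $h>0$ and $c\delta>0$. As long as $p\delta^2\le1$ we have $P>0$, so $\kappa\le\kappa_1$ by \eqref{kP}. Then $|\delta|'\le\kappa_1$ and $h'\le-1$ by \eqref{hd}, which gives \eqref{amp}. In turn, \eqref{amp} gives
\[
p\delta^2\le p\kappa_1^2u=\frac{p}{4(a-3)^2}\Big(\frac32-u\Big)^2u\le\frac54\cdot\frac12<1 .
\]
The claim follows by continuity.

Now $\Lambda_\psi=-8(a-3)\kappa_1/(u-U)$, $u<\frac32$, and $h|\delta|\le\kappa_1u/4$. Hence \eqref{D} gives
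\[
\mathcal D\le\kappa_1\Big\{-\frac{16}3(a-3)+4(2a-9)\Big\}=\kappa_1\Big(\frac{8a}3-20\Big)<0 .
\]
For both values of $u$ we have contradicted Lemma \ref{cmp}.
\end{proof}

Lemmas \ref{m10}, \ref{m9} and \ref{n4} prove Proposition \ref{two}.

\section{When $n=3$ and $m=7,8$}

The case $m=7$ of the next result is due to \cite{Hu,Wa}. We include it because the same proof covers both cases.

\begin{prop}\label{exist}
For $m=7$ and $m=8$ there is a nontrivial $m$-QE structure of the form \eqref{rs} on $\mathbb S^3$, with $\mu=m-1$.
\end{prop}

\begin{proof}
Fix $a=2$ and $\mu=m-1$. For $\varepsilon>0$ and any $\lambda$ there is a unique rotationally symmetric solution of \eqref{weq}, smooth at the center, with
\[
\varphi(0)=0,\qquad\varphi'(0)=1,\qquad w(0)=\varepsilon,\qquad w'(0)=0 .
\]
It depends continuously on $(\varepsilon,\lambda)$; see \cite[Theorem 2.3]{Bo1} and \cite{EW}. We take $\lambda=d$, so that \eqref{xy}--\eqref{init} and \eqref{R3} apply. By \eqref{AB} and \eqref{hd},
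\begin{equation}\label{con}
\frac{2A+mB}{d}=(d-1)(1+h^2)-p\delta^2 .
\end{equation}
So $A$, $B$ and $\delta$ stay bounded while $h$ does. Since $h'\le-1-h^2$, the solution reaches $h=0$ in finite time and extends beyond it.

Let $\vartheta$ be the continuous polar angle of $(\delta,\kappa)$ with $\vartheta(0+)=0$. Then $\tan\vartheta=r$, and $\vartheta'=1$ at the zeros of $\delta$. Let $\Theta(\varepsilon)$ be the value of $\vartheta$ when $h=0$. This is a continuous function of $\varepsilon$. The function $w$ is constant only for $\varepsilon_0=\sqrt{(m-1)/d}$, and $\Theta(\varepsilon_0)=\pi/2$. We shall show that $\Theta(\varepsilon)>3\pi/2$ for small $\varepsilon$.

{\em Step 1. As $\varepsilon\to0$, $\delta\to0$ uniformly on $0\le h\le3$.} This is a case of B\"ohm's convergence theorem \cite{Bo1}, and we recall the argument. By \eqref{con},
\[
\mathcal L:=\frac{(A^2B^m)^{1/d}}{1+h^2}\le d-1-\frac{p\delta^2}{1+h^2},\qquad
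(\ln\mathcal L)'=\frac{2ph\delta^2}{1+h^2}.
\]
The pair $(\varphi(\varepsilon t),w(\varepsilon t))/\varepsilon$ solves the initial value problem with parameters $(1,d\varepsilon^2)$. It therefore converges to the solution with parameters $(1,0)$. That solution defines a complete Ricci flat metric asymptotic to the cone over the Einstein product $\mathbb S^2\times\mathbb S^m$ \cite{Bo2}, and along it $(A^2B^m)^{1/d}/h^2\to d-1$. For $m=8$, one of the integrable cases of \cite{DW}, this limit can be read off from the explicit solution
\[
7\varphi^2=w^2-w^{-4},\qquad 3ww'=7\varphi .
\]

So, given $\gamma>0$, for small $\varepsilon$ there is a time at which $h>3$ and $\mathcal L>d-1-\gamma$. Since $\mathcal L$ is nondecreasing while $h\ge0$, we get $p\delta^2\le\gamma(1+h^2)$ for $0\le h\le3$.

{\em Step 2. The angle at $h=3$.} Let $k=d/2\le5$ and $R=r-ky$. By \eqref{init}, $R=kt+O(t^3)$. By \eqref{R3}, $R'\ge3k$ whenever $R=0$. So $r>ky$ up to the first zero of $\delta$. After that zero we have $\vartheta>\pi/2$. In either case $\vartheta>\arctan(ky)$. By Step 1,
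\begin{equation}\label{ang}
\liminf_{\varepsilon\to0}\ \vartheta|_{h=3}\ge\arctan(3k).
\end{equation}

{\em Step 3. The angle at $h=0$.} Use $h\in[0,3]$ as the independent variable, and regard the equations for $(\delta,\kappa)$ in \eqref{hd} and \eqref{kP} as a linear system. By Step 1 its coefficients converge uniformly to those of
\begin{equation}\label{limsys}
(1+h^2)\dot\delta=2h\delta+\kappa,\qquad (1+h^2)\dot\kappa=dh\kappa-d(1+h^2)\delta .
\end{equation}
This system is solved by $\delta=(1+h^2)\psi$, $\kappa=(1+h^2)^2\dot\psi$ whenever $\Lambda_\psi=0$. We take
\[
\psi=2h^3-3h\quad(m=7),\qquad \psi=h^5+10h^3-15h\quad(m=8).
\]
Each $\psi$ has exactly one positive zero, which lies in $(0,3)$. So the angle of this solution goes from $\arctan r_\psi(3)$ at $h=3$ to exactly $3\pi/2$ at $h=0$. Moreover,
\[
r_\psi(3)=\tfrac{34}3<\tfrac{27}2=3k\quad(m=7),\qquad r_\psi(3)=\tfrac{550}{39}<15=3k\quad(m=8).
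\]

The angle satisfies a first order equation, whose solutions cannot cross. Hence the solution of \eqref{limsys} with angle $\arctan(3k)$ at $h=3$ has angle greater than $3\pi/2$ at $h=0$. By \eqref{ang} and continuous dependence, $\Theta(\varepsilon)>3\pi/2$ for small $\varepsilon$.

Thus $\Theta(\varepsilon)=3\pi/2$ for some $\varepsilon\in(0,\varepsilon_0)$. For this solution $h$ and $\delta$ vanish at the same time $T/2$, so $\varphi'(T/2)=w'(T/2)=0$. The system \eqref{AB} is reversible, so $\varphi$ and $w$ are symmetric about $T/2$. The solution therefore closes up smoothly at $T$. As $\varepsilon\ne\varepsilon_0$, the function $w$ is non-constant.
\end{proof}

\section{Warped product Einstein manifolds and proofs of theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
For $n+m\le9$, B\"ohm \cite{Bo1} constructed infinitely many Einstein metrics
\begin{equation}\label{gE}
g_E=dt^2+\varphi(t)^2g_{\mathbb S^{n-1}}+w(t)^2g_{\mathbb S^m}
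\end{equation}
on $\mathbb S^n\times\mathbb S^m$ with $w$ non-constant. Their bases \eqref{rs} are nontrivial $m$-QE manifolds. Proposition \ref{exist} gives the other two cases of \eqref{range}. Every metric \eqref{rs} is locally conformally flat.

Now suppose that \eqref{range} fails and that a nontrivial example exists. By Lemma \ref{rot} we may assume it has the form \eqref{rs}. By Proposition \ref{one}, $\delta$ has zeros $t_1<\dots<t_l$ with $l\ge3$. Proposition \ref{two} gives $h(t_2)<0$. Applied from the other pole, it gives $h(t_{l-1})>0$. This is impossible, because $t_2\le t_{l-1}$ and $h$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $m\ge9$, then $f$ is constant by Lemma \ref{lcf} and Theorem \ref{main2}. So $g$ is Einstein, and hence has constant curvature. For $2\le m\le8$, the examples above have the form \eqref{rs} on $\mathbb S^3$, so their Ricci tensors have at most two distinct eigenvalues.
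\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Every invariant metric has the form \eqref{gE}. It is Einstein exactly when its base is $m$-QE with $\mu=m-1$. If \eqref{range} fails, then $w$ is constant by Theorem \ref{main2}, and $g_E$ is a product of round metrics.

If \eqref{range} holds, take one of the above examples with $w$ non-constant, scaled so that $\lambda=d$. The curvature operator of $g_E$ has the eigenvalues
\[
1+m\kappa,\qquad 1-a\kappa,\qquad -xy,\qquad \frac{1-(\varphi')^2}{\varphi^2},\qquad \frac{1-(w')^2}{w^2}.
\]
None of these analytic functions vanishes identically. Indeed, $\kappa$ changes sign because $\delta$ has at least three zeros, $xy\not\equiv0$, and $\varphi'$ and $w'$ both have zeros. So the curvature operator is invertible at some point, and $g_E$ is not a Riemannian product.
\end{proof}

\end{document}
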